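\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Sharp convergence radii for the modes of imperfect fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hydrodynamic modes of the M\"uller-Israel-Stewart (MIS) theory agree with those of Eckart's theory through second order in the wave number $k$. We determine the range of $k$ on which this expansion is guaranteed to converge. If $c_s$ is the sound speed, $w$ the front speed and $\tau$ the longest relaxation time, the sound and heat modes are analytic for $w\tau|k|<\min\{1/2,c_s/w\}$. The bound is optimal within MIS theory, holds also in kinetic theories with a gap, and gives explicit error bounds for Eckart's damping rates. We also find the optimal radius for neutral fluids, and for systems with any number of conserved densities and no Onsager symmetry. Earlier explicit bounds covered a single mode or a sound pair alone.
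\end{abstract}

\section{Introduction}

In the relativistic theories of Eckart \cite{Eck} and of Landau and Lifshitz \cite{LL}, viscous stresses and heat flux respond to gradients without delay. M\"uller \cite{Mu} and Israel and Stewart \cite{IS} gave these fluxes finite relaxation times, and Hiscock and Lindblom \cite{HL} showed that causality and stability can be restored in this way. Zimdahl \cite{Zim} has given an elementary account of the resulting long-wavelength modes. At $k=0$ the additional modes of the MIS theory are damped. The sound, heat and shear modes coincide through order $k^2$ with Eckart's \cite{Wei}, whatever the second-order coefficients are.

This is an asymptotic statement. It gives no range of wave numbers and no error estimate. The range is limited by the convergence radius $R$ of the series $\omega(k)$, that is, by collisions of modes at complex $k$ \cite{GKST}. The same radius sets the scale of the causality bounds on transport of \cite{HSSW}. Gavassino \cite{G24} proved $R\geq1/(2\tau)$ for shear waves in kinetic theory and left the sound and diffusion modes open (footnote 6 of that paper). He later showed that hydrodynamic and nonhydrodynamic modes stay apart in a definite range of $k$ \cite{G26a}, and stressed that hydrodynamic modes may collide with each other much earlier \cite{G26b}. The strongest explicit bounds we know of are those of Serantes \cite{Ser}. For finite systems, without Onsager symmetry, he obtains $w\tau R\geq1/2$ if there is a single hydrodynamic mode, and $w\tau R\geq\min\{1/2,c_s/w\}$ if a sound pair are the only hydrodynamic modes. Neither case includes a heat-conducting fluid, where the heat mode lies between the two sound modes and can collide with them.

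We solve this problem here. For the sound and heat modes of MIS theory, with the couplings between heat flux and viscous stresses retained, we prove
\begin{equation}
R\geq\frac{1}{w\tau}\min\Big\{\frac12,\frac{c_s}{w}\Big\},
\label{main}
\end{equation}
and we show that no larger function of $c_s$, $w$ and $\tau$ will do. Although (\ref{main}) has the form of Serantes' bound, the speeds of neighbouring modes now differ by $c_s$ instead of $2c_s$. Without the symmetries of an isotropic fluid, the optimal bound for three modes is about half as large when $c_s\ll w$.

Section~\ref{fluids} puts the linearized equations into symmetric form and states our assumptions. In Sec.~\ref{reduction} we reduce the mode problem to a matrix telegraph equation. Section~\ref{modes} uses this equation three times. We first obtain a bound for any number of conserved densities, which contains both bounds of \cite{Ser}. We then prove (\ref{main}). Next we enlarge the radius for a sound pair alone, by up to a factor of two, under Onsager symmetry. The section ends with the optimality of all three bounds and with a comparison of MIS and Eckart modes at finite $k$.

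\section{Imperfect fluids}
\label{fluids}
\subsection{Linearized MIS equations}

We perturb a fluid at rest in Minkowski space, with number density $n$, temperature $T$ and enthalpy density $h=\rho+p$. The perturbations depend on $t$ and $x$. The longitudinal variables are $\Psi=(\hat p,\theta,u,q,\pi,\varpi)$: the pressure perturbation, $\theta=\hat T/T$, the Eckart-frame velocity, the heat flux, the bulk stress and the shear stress $\varpi=\pi_{xx}$. They obey \cite{HL,Zim}
\begin{align}
&\partial_t\hat n/n+\partial_xu=0,\qquad nT\partial_t\hat s+\partial_xq=0,\nonumber\\
&h\partial_tu+\partial_tq+\partial_x(\hat p+\pi+\varpi)=0,\nonumber\\
&\partial_tu+\beta_1\partial_tq+\partial_x(\theta-\alpha_0\pi-\alpha_1\varpi)+q/(\lambda T)=0,\label{mis}\\
&\beta_0\partial_t\pi+\partial_x(u-\alpha_0q)+\pi/\zeta=0,\nonumber\\
&\tfrac32\beta_2\partial_t\varpi+\partial_x(u-\alpha_1q)+3\varpi/(4\eta)=0.\nonumber
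\end{align}
Here $\zeta,\lambda,\eta>0$ are the bulk viscosity, heat conductivity and shear viscosity. The couplings $\alpha_0,\alpha_1$, which are omitted in \cite{Zim}, are arbitrary. With $s$ the entropy per particle and $\chi=(\partial\ln T/\partial p)_s$, a Maxwell relation gives
\[
\hat s=c_p(\theta-\chi\hat p),\qquad \frac{\hat n}{n}=\frac{\hat p}{hc_s^2}-\chi nT\hat s .
\]
Hence (\ref{mis}) reads $G\partial_t\Psi+F\partial_x\Psi+M\Psi=0$, with real symmetric matrices given by
\begin{align}
\Psi^TG\Psi&=\frac{\hat p^2}{hc_s^2}+nTc_p(\theta-\chi\hat p)^2+h\Big(u+\frac qh\Big)^2
+\Big(\beta_1-\frac1h\Big)q^2+\beta_0\pi^2+\frac32\beta_2\varpi^2,\nonumber\\
\Psi^TF\Psi&=2u(\hat p+\pi+\varpi)+2q(\theta-\alpha_0\pi-\alpha_1\varpi),\label{forms}\\
\Psi^TM\Psi&=\frac{q^2}{\lambda T}+\frac{\pi^2}{\zeta}+\frac{3\varpi^2}{4\eta}.\nonumber
\end{align}
We impose the usual stability conditions $h,c_s^2,c_p,\beta_0,\beta_2>0$ and $\beta_1h>1$, so that $G>0$. In coordinates that are orthonormal for $G$, the equations become
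\begin{equation}
\partial_t\psi+E\partial_x\psi+\sigma\psi=0,
\label{sys}
\end{equation}
with $E$ and $\sigma\geq0$ symmetric. The front speed is $w=\|E\|$. The nonzero eigenvalues of $\sigma$ are the three damping rates at $k=0$ found in \cite{HL,Zim}, and the longest relaxation time is
\[
\tau=\max\{\zeta\beta_0,\ \lambda T(\beta_1-1/h),\ 2\eta\beta_2\}.
\]

\subsection{Relaxation systems}

We shall study (\ref{sys}) in a Hilbert space $\mathcal H$ of any dimension, under some or all of the following assumptions.

\begin{itemize}
\item[(A)] $E$ is self-adjoint and $\|E\|\leq w$. There is an orthogonal splitting $\mathcal H=\mathcal H_0\oplus\mathcal H_1$, with projections $P$ and $Q$ and with $\dim\mathcal H_0=m<\infty$, such that $\sigma=0\oplus\sigma_1$. The operator $\sigma_1$ is densely defined and has a bounded inverse $K$, with $\|K\|\leq\tau$. The eigenvalues $c_1\leq\dots\leq c_m$ of $C=PEP$ on $\mathcal H_0$ are the perfect-fluid speeds, and $|c_j|<w$.
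\item[(B)] (Onsager symmetry.) $\sigma$ is self-adjoint and nonnegative, so that $0\leq K\leq\tau$.
\item[(C)] (Parity.) A self-adjoint unitary $J$ commutes with $\sigma$ and anticommutes with $E$. The odd part of $\mathcal H_0$ is spanned by one unit vector $e$, the momentum density, and $c_s=\|Ce\|>0$.
\end{itemize}

Under (C) the speeds are $\pm c_s$ and $0$, the latter with multiplicity $N=m-2$. The MIS system satisfies (A)--(C) with $N=1$, where $J$ reverses $u$ and $q$. So does the longitudinal channel of the linearized relativistic Boltzmann equation if its collision operator has a gap $1/\tau$ \cite{G24}. There $w=1$, $\mathcal H_0$ is spanned by $1,p^0,p^x$, and $J$ reverses $p^x$. Further conserved particle numbers increase $N$.

Assumption (A) alone is much weaker. By Theorem 1 of \cite{Ser}, which rests on a theorem of Knese, every polynomial dispersion relation that is stable in all Lorentz frames is that of a finite system (\ref{sys}) with $E=E^*$, $\|E\|\leq1$ and $\sigma+\sigma^*\geq0$. The kernel of such a $\sigma$ is an orthogonal summand, so (A) holds whenever the perfect-fluid speeds are below the front speed.

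From now on we use units with $w=\tau=1$ and write $c=c_s$. For plane waves $\psi\propto\exp[i(\omega t-kx)]$ we set
\[
\gamma=-i\omega,\qquad z=-ik,\qquad v=\gamma/z=\omega/k .
\]
Then (\ref{sys}) becomes
\begin{equation}
(\sigma+zE)\psi=\gamma\psi .
\label{eig}
\end{equation}

\section{Reduction procedure}
\label{reduction}
\subsection{Hydrodynamic sector}
\label{sector}

This subsection is standard perturbation theory \cite[Chs.~II and VII]{Kato}, used in the same way in \cite{G24,Ser}. We assume only (A).

On the circle $|\gamma|=1/2$ we have $\|(\sigma-\gamma)^{-1}\|\leq2$. For $|z|<1/2$ this circle therefore avoids the spectrum of $\sigma+zE$. The spectral projection $P(z)$ for its interior is holomorphic and has rank $m$. We call the $m$ enclosed eigenvalues hydrodynamic. Since $(\sigma+zE)P(z)=zPEP+O(z^2)$, the power sums of their phase velocities $v$ are holomorphic for $|z|<1/2$. The phase velocities are thus the roots of a monic polynomial of degree $m$ with holomorphic coefficients, and they equal $c_1,\dots,c_m$ at $z=0$. In particular they are continuous and have local Puiseux expansions. A root that remains simple under continuation in a disc $|z|<R$ is holomorphic there.

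These roots satisfy
\begin{equation}
|v|<1 .
\label{vlt1}
\end{equation}
Indeed, (\ref{eig}) implies
\[
|\gamma|^2\|P\psi\|^2+(1-|\gamma|)^2\|Q\psi\|^2\leq\|(\sigma-\gamma)\psi\|^2\leq|z|^2\|\psi\|^2 .
\]
If $|\gamma|\geq|z|>0$, then $1-|\gamma|>|z|$ forces $Q\psi=0$. But then $E\psi=v\psi$, so $v$ is one of the $c_j$, which contradicts $|v|\geq1$.

It remains to decide when the hydrodynamic roots can meet each other.

\subsection{Telegraph form}

We use Halmos' unitary dilation \cite{Hal}. On $\mathcal H\oplus\mathcal H$ put
\[
\hat E=\begin{pmatrix}E&S\\S&-E\end{pmatrix},\qquad S=(1-E^2)^{1/2},
\]
so that $\hat E=\hat E^*$ and $\hat E^2=1$. Split $\mathcal H\oplus\mathcal H=\mathcal H_0\oplus\mathcal N$, where $\mathcal N=\mathcal H_1\oplus\mathcal H$, and extend $K$ to $\mathcal N$ by zero on the second summand. In this splitting we write
\[
\hat E=\begin{pmatrix}C&B\\B^*&-A\end{pmatrix}.
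\]
The identity $\hat E^2=1$ gives
\begin{equation}
C^2+BB^*=1,\qquad AB^*=B^*C,\qquad A^2+B^*B=1 .
\label{blocks}
\end{equation}
Thus the self-adjoint operator $A$ has the eigenvalues $c_j$ on the range of $B^*$, and $A^2=1$ on the orthogonal complement. It follows that
\begin{equation}
\operatorname{spec}A\subset\{-1,c_1,\dots,c_m,1\}.
\label{specA}
\end{equation}

Let $\psi$ be a hydrodynamic eigenvector at $0<|z|<1/2$. Define $\hat\psi=(\psi,0)$ and $\phi=(\sigma\psi/z,-S\psi)\in\mathcal N$. Equation (\ref{eig}) says that $(\hat E-v)\hat\psi=-\phi$, and the $\mathcal N$ component of $\hat\psi$ is $zK\phi$. Applying $\hat E+v$ gives
\[
(1-v^2)\hat\psi=-(\hat E+v)\phi .
\]
By (\ref{vlt1}), $\phi\neq0$. The $\mathcal N$ component of this relation is
\begin{equation}
(A-v)\phi=ZK\phi,\qquad Z=z(1-v^2).
\label{tel}
\end{equation}
This is the plane-wave form of the telegraph equation
\[
K(\partial_t^2-\partial_x^2)\phi+\partial_t\phi+A\partial_x\phi=0 .
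\]
Its advantage over (\ref{eig}) is that the spectrum of $A$ is known, however many relaxing variables there are.

\section{Mode structure}
\label{modes}
\subsection{Arbitrary conserved densities}

We still assume only (A). Let $c'<c''$ be neighbouring perfect-fluid speeds, and put $\bar c=(c'+c'')/2$ and $\delta=(c''-c')/2$. Suppose that a hydrodynamic root has the form $v=\bar c+iy$ with $y$ real. By (\ref{specA}) and (\ref{tel}), $(\delta^2+y^2)^{1/2}\leq|Z|$. With $s=\delta^2+y^2$ this reads
\[
\frac1{|z|^2}\leq\frac{[s+(1-\bar c)^2-\delta^2]\,[s+(1+\bar c)^2-\delta^2]}{s}.
\]
Both constants $(1\mp\bar c)^2-\delta^2$ are positive, so the right-hand side is convex in $s$. By (\ref{vlt1}), $0\leq y^2\leq1-\bar c^2$. At the two ends of this range the right-hand side equals $(1-\bar c^2)^2/\delta^2$ and $4(1-\bar c^2)/(1-\bar c^2+\delta^2)<4$. Hence no root lies on the line $\re v=\bar c$ while $|z|$ is smaller than both $1/2$ and
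\[
\Delta(c',c'')=\frac{\delta}{1-\bar c^2}=\frac{2|c''-c'|}{4-(c'+c'')^2}.
\]
A root that starts at a simple speed $c_j$ is then confined to a vertical strip which contains no other root. Its convergence radius obeys
\begin{equation}
R_j\geq\min\Big\{\frac12,\ \Delta(c_{j-1},c_j),\ \Delta(c_j,c_{j+1})\Big\},
\label{general}
\end{equation}
where a missing neighbour is omitted.

For $m=1$, and for $m=2$ with speeds $\pm c$, this gives Propositions 7 and 8 of \cite{Ser}. It also covers, for example, first and second sound in a superfluid, and charged fluids in theories with non-normal relaxation. For the speeds $-c,0,c$ it gives
\begin{equation}
R\geq\min\Big\{\frac12,\frac{2c}{4-c^2}\Big\}.
\label{weak}
\end{equation}

\subsection{Sound and heat modes}
\label{soundheat}

We now assume (A)--(C) and put $a=\min\{c,1/2\}$. We shall show that the sound roots remain simple for $|z|<a$.

The operator $J\oplus(-J)$ anticommutes with $\hat E$. On $\mathcal N$ it anticommutes with $A$ and commutes with $K$. If $\phi\in\mathcal N$ is even, $B\phi$ is a multiple of $e$. Since $\|B^*e\|^2=1-c^2$, the relations (\ref{blocks}) give
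\begin{equation}
\|A\phi\|\geq c\|\phi\|\qquad(\phi\ \text{even}).
\label{even}
\end{equation}
To each hydrodynamic root at $z\neq0$ we attach the number
\[
\kappa=-\frac vZ=\frac{\gamma}{\gamma^2-z^2},
\]
which for a diffusive mode is an effective diffusivity. Equation (\ref{tel}) becomes
\begin{equation}
A\phi=Z(K-\kappa)\phi .
\label{telk}
\end{equation}
The sound modes will be separated from the others by the circle $|2\kappa-1|=1$.

\paragraph{Roots on the circle.}
Suppose that $0<|z|<1/2$ and that a root has $\xi=2\kappa-1$ of modulus one, with $\kappa\neq0,1$. We claim that $|z|\geq a$.

Since $\kappa$ is not real, $\kappa-K$ is invertible. Split $\phi=\phi_e+\phi_o$ into even and odd parts. Then (\ref{telk}) gives $A\phi_e=Z(K-\kappa)\phi_o$ and $A\phi_o=Z(K-\kappa)\phi_e$. So $\phi_e\neq0$, and we normalize it to one. Eliminating $\phi_o$, we find
\[
Z^2d=\langle A\phi_e,(\kappa-K)^{-1}A\phi_e\rangle,\qquad d=\kappa-\langle\phi_e,K\phi_e\rangle .
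\]
The point $d$ lies on the segment from $\kappa$ to $\kappa-1$, and $|d|\leq1$. For $0\leq s\leq1$ we have
\[
\re\frac{\xi}{\kappa-s}=\re\frac{2}{1-(2s-1)\bar\xi}\geq1 .
\]
The spectral theorem for $K$ and (\ref{even}) now give $\xi Z^2d=a^2g$ with $\re g\geq1$. Consequently
\[
W=\frac{a^2}{\xi Z^2}=\frac dg
\]
lies in the closed disc with diameter $[0,d]$. In particular $|W|\leq1$.

Put $X=|\kappa|$ and $Y=|1-\kappa|$, so that $X^2+Y^2=1$, $\re\kappa=X^2$ and $\kappa^2=X^2\xi$. Then $v^2=b/W$ with $b=a^2X^2$, and (\ref{vlt1}) gives $b<|W|$. Moreover,
\[
\frac{a^2}{|z|^2}=\frac{a^2|1-v^2|^2}{|Z|^2}=\frac{|W-b|^2}{|W|}.
\]
Our claim therefore amounts to
\begin{equation}
|W-b|^2\leq|W| .
\label{key}
\end{equation}

If $|W|\leq1/4$, this follows from $|W-b|\leq2|W|$. Let $1/4\leq|W|\leq1$. The left-hand side of (\ref{key}) is convex in $b$, and the inequality holds at $b=0$. As $b\leq b_0=X^2/4$, it suffices to prove it at $b=b_0$. Define
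\[
L=\frac{(1+Y)^2}{4},\qquad U=1+b_0,
\]
and note that $L+b_0=\sqrt L<1$.

We first show that $W$ lies in the disc with diameter $[-L,U]$, that is,
\begin{equation}
|W|^2-(U-L)\re W\leq LU .
\label{disc}
\end{equation}
By the triangle inequality it is enough that $|d|+|d-(U-L)|\leq U+L$, or equivalently
\[
(U+L)|d|-(U-L)\re d\leq2LU .
\]
This condition is convex in $d$, so we need only check the two ends of the segment.

At $d=\kappa-1$ it reads $LY(1-Y)\leq U(2L-Y-Y^2)$. After division by $X^2/2$ this is $Y(1+Y)/2\leq U$, which is true.

At $d=\kappa$ it reads $LX(1+X)\leq U[2L-X(1-X)]$. The left-hand side is at most $(1+Y)^2X/2$. The right-hand side is at least $U(1+2Y)/2$, because $X(1-X)\leq Y^2/2$. It remains to see that $(1+2Y)(U-X)\geq XY^2$. This holds because $U-X=(1-X/2)^2\geq1/4$ and $XY\leq1/2$. Thus (\ref{disc}) is proved.

For $1/4\leq|W|\leq L$ we use $|W-b_0|\leq|W|+b_0$. The convex function $(s+b_0)^2-s$ is nonpositive at $s=1/4$ and at $s=L$, which gives (\ref{key}). For $L\leq|W|\leq1$, inequality (\ref{disc}) gives $|W-b_0|^2-|W|\leq\Phi(|W|)$, where
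\[
\Phi(s)=s^2-2b_0\frac{s^2-LU}{U-L}+b_0^2-s .
\]
This function is convex, since $U-L\geq2b_0$. Also $\Phi(L)=(L+b_0)^2-L=0$ and $\Phi(U)=1-U\leq0$. Hence $\Phi\leq0$ on $[L,U]$. This completes the proof of (\ref{key}), and so of the claim.

\paragraph{Counting the roots.}
Let $0<|z|<a$. A root can now lie on the circle only at $\kappa=0$ or $\kappa=1$. Along a local branch, $\kappa$ is holomorphic in the uniformizing variable of the Puiseux series. If it took one of these two values without being constant, the open mapping theorem would give roots at other points of the circle. So a local branch either avoids the circle or is identically $0$ or $1$. The number of roots in the closed disc $|2\kappa-1|\leq1$ is therefore constant for $0<|z|<a$.

We evaluate this number near $z=0$. All branches are holomorphic there by Rellich's theorem \cite{Kato}, because $\sigma+zE$ is self-adjoint for real $z$. For the two sound branches,
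\begin{equation}
\kappa_\pm=\mp\frac{c}{(1-c^2)z}+O(1),
\label{kpm}
\end{equation}
which is outside the disc. The other $N$ branches have $v=-\Gamma z+O(z^2)$, where $\Gamma$ is an eigenvalue of the compression of $EQKQE$ to $\ker C$. Thus $\kappa$ is holomorphic at $z=0$, with value $\Gamma\in[0,1]$. If $\Gamma$ is $0$ or $1$, the open mapping argument shows again that $\kappa$ is constant. Hence exactly $N$ roots lie in the closed disc and two lie outside, for all $0<|z|<a$.

\paragraph{The two outer roots.}
Suppose that an outer root has real $\kappa$. Then $K-\kappa$ is definite, and
\begin{equation}
\langle\phi,A\phi\rangle=Z\langle\phi,(K-\kappa)\phi\rangle
\label{real}
\end{equation}
shows that $Z$ is real. So are $v=-\kappa Z$ and $z=Z/(1-v^2)$. In each of the two open half-discs $\pm\im z>0$ the outer roots thus have nonreal $\kappa$. By (\ref{kpm}) and continuity, one has $\im\kappa>0$ and the other $\im\kappa<0$. For real $z$ all roots are real, and the same continuity argument keeps one outer root at $\kappa<0$ and the other at $\kappa>1$. The outer roots are therefore always distinct.

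We conclude that both sound roots are simple throughout $|z|<a$, for any $N$. For $N=1$ the heat root is simple as well. Thus
\begin{equation}
R_{\rm sound}\geq\min\Big\{\frac12,c\Big\},\qquad
R_{\rm heat}\geq\min\Big\{\frac12,c\Big\}\quad(N=1),
\label{iso}
\end{equation}
which is (\ref{main}). For $N\geq2$ the diffusive roots stay apart from the sound roots, but may meet each other.

The familiar pattern of modes persists in the whole range. For real $k\neq0$ with $|k|<a$, the sound roots have nonreal $\kappa$, hence nonreal $\gamma$, and so they propagate. The spectrum is symmetric under $\gamma\to\bar\gamma$, since $(\sigma+zE)^*=J(\sigma+zE)J$. A single heat root therefore has real $\gamma$ and does not propagate.

For comparison, a massless Boltzmann gas has $c=1/\sqrt3>1/2$. If its collision operator has a gap, the bound $1/(2\tau)$, proved for shear waves in \cite{G24}, holds for all five hydrodynamic modes.

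\subsection{Neutral fluids}

Assume (A) and (B), with $m=2$ and speeds $\pm c$. By (\ref{specA}), $\|A\phi\|\geq c\|\phi\|$ for all $\phi$. Suppose that $z$ is not real, that $|z|<1/2$, and that a root has real $\kappa$. Then $Z$ is not real, since otherwise $v$ and $z$ would be real. For normalized $\phi$, the imaginary part of (\ref{real}) gives $\kappa=\langle\phi,K\phi\rangle\in[0,1]$. As $K^2\leq K$, it follows that $\|(K-\kappa)\phi\|^2\leq\kappa(1-\kappa)$. With $y=|v|=\kappa|Z|$, equation (\ref{telk}) yields
\[
c^2\leq|Z|^2\kappa(1-\kappa)=y(|Z|-y),\qquad |Z|\leq|z|(1+y^2).
\]
Hence $0<y<1$ and $|z|\geq(c^2+y^2)/[y(1+y^2)]$. Define
\[
R_0(c)=\min\Big\{\frac12,\ \min_{0<y\leq1}\frac{c^2+y^2}{y(1+y^2)}\Big\}.
\]
For nonreal $z$ with $|z|<R_0$, the two values of $\kappa$ are nonreal. By (\ref{kpm}) they lie in opposite half-planes, so the roots are distinct. Near real points the roots are holomorphic by Rellich's theorem. The holomorphic function $(v_+-v_-)^2$ thus has only zeros of even order, and it has a holomorphic square root. We obtain
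\begin{equation}
R_{\rm sound}\geq R_0(c).
\label{neutral}
\end{equation}

The maximum of $y(1-y)^2/2$ on $[0,1]$ is $2/27$. Hence $R_0=1/2$ exactly when $c^2\geq2/27$. For smaller $c$ the inner minimum is attained at
\begin{equation}
y_*^2=\tfrac12\Big[1-3c^2-\sqrt{(1-c^2)(1-9c^2)}\Big],
\label{ystar}
\end{equation}
and $R_0\sim2c$ as $c\to0$. Since $c^2+y^2\geq2cy$, the bound (\ref{neutral}) exceeds the value $\min\{1/2,c\}$ of \cite{Ser} for every $c<1/2$. The gain is due to Onsager symmetry, which is not assumed there.

\subsection{Optimality}

Our examples are families of dispersion polynomials $f(\gamma,z,\epsilon)$, monic in $\gamma$ and polynomial in $\epsilon$. Suppose that the branch with a simple speed $c_j$ is holomorphic in $|z|<R'$ along a sequence $\epsilon\to0$, $\epsilon\neq0$. The roots are locally bounded. By Montel's theorem a subsequence converges to a holomorphic root of $f(\cdot,\cdot,0)$, which must be the branch with speed $c_j$. This is impossible in either of the following cases.

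\begin{itemize}
\item[(i)] The branch at $\epsilon=0$ has a singularity in $|z|<R'$.
\item[(ii)] At some $|z_0|<R'$ the branch at $\epsilon=0$ crosses exactly one other holomorphic branch, with a different slope, and $\partial_\epsilon f\neq0$ at the crossing.
\end{itemize}

The first case is clear. In the second, the Weierstrass preparation theorem gives a quadratic for the two roots near the crossing. With $x=z-z_0$, its discriminant is
\[
a_1x^2+a_2\epsilon+O(|x|^3+|\epsilon x|+\epsilon^2),\qquad a_1a_2\neq0 .
\]
For small $\epsilon\neq0$ it has two simple zeros near $z_0$. But a holomorphic root of the quadratic would make the discriminant a perfect square.

\paragraph{Heat-conducting MIS fluids.}
Fix $0<c<1$ and $0<\epsilon<1$, and put $\ell=\sqrt{1-c^2}$. In (\ref{mis}) take $h=1$, $c_s=c$, $\alpha_0=\alpha_1=0$ and
\begin{gather*}
\zeta+\tfrac43\eta=\ell^2,\qquad\beta_0=\frac1\zeta,\qquad\beta_2=\frac1{2\eta},\\
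\lambda T=\frac{c^2(1-\epsilon)}{\ell^2},\qquad\beta_1=1+\frac1{\lambda T},\qquad
\chi=\frac1{c^2},\qquad c_p=\frac{\lambda}{n\epsilon}.
\end{gather*}
The quantities $c_s$, $c_p$ and $\chi$ can be prescribed independently through the second derivatives of the equation of state. All stability conditions hold, and the three relaxation times equal one. One combination of $\pi$ and $\varpi$ decouples. The remaining orthonormal variables are
\[
\text{even: }\Big(\frac{\hat p}{c},\ \sqrt{nTc_p}\,(\theta-\chi\hat p),\ \frac{\pi+\varpi}{\ell}\Big),\qquad
\text{odd: }\Big(u+q,\ \frac{q}{\sqrt{\lambda T}}\Big).
\]
In these variables $\sigma=\operatorname{diag}(0,0,1;0,1)$. By (\ref{forms}), the block of $E$ from odd to even variables is
\[
\begin{pmatrix}c&\ell\sqrt{1-\epsilon}\\0&\sqrt\epsilon\\ \ell&-c\sqrt{1-\epsilon}\end{pmatrix}.
\]
Its columns are orthonormal, so $w=1$. The squared transverse front speed is $\eta(1+\lambda T)$, which is below one for small $\eta$. Other values of $w$ and $\tau$ follow by rescaling the even variables and the coordinates. Eliminating the even variables gives
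\begin{equation}
f=\gamma\big[(\gamma+z^2-\gamma^2)^2-c^2z^2\big]+\epsilon c^2z^2(\gamma^2-z^2).
\label{poly}
\end{equation}

At $\epsilon=0$ the heat branch is $\gamma=0$, and the sound branches are $\gamma_+(\pm z)$ with
\begin{equation}
\gamma_+(z)=\tfrac12\Big(1-\sqrt{1-4cz+4z^2}\Big).
\label{jx}
\end{equation}
This sound sector is the pair of Jin-Xin systems considered in \cite{G26a,Ser}. Its branch points have $|z|=1/2$.

If $c<1/2$, the branch $\gamma_+$ crosses the heat branch at $z_0=c$ with slope $-c$, and $\partial_\epsilon f=-c^4$ there. Case (ii) applies to both branches for any $R'\in(c,1/2)$.

If $c\geq1/2$, case (i) applies to sound for any $R'>1/2$. For the heat mode we let $\epsilon\to1$ instead. Then (\ref{poly}) acquires the factor $\gamma+z^2-\gamma^2$, whose root $\frac12(1-\sqrt{1+4z^2})$ is singular at $z=\pm i/2$, and (i) applies again.

For every $c$, therefore, the infimum of $R_{\rm sound}$ and of $R_{\rm heat}$ over MIS fluids is $\min\{1/2,c\}$. This is true already in the uncoupled model of \cite{Zim}.

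\paragraph{Neutral fluids.}
Without heat conduction, the same choice of viscosities gives $\gamma^2(\gamma-1)=z^2(\gamma-c^2)$. This is the model whose sound modes collide in \cite{G26b}. With $z=-ik$ and $\gamma=ky$ it becomes
\[
k=\frac{c^2+y^2}{y(1+y^2)} .
\]
For $c^2<2/27$ this function has a nondegenerate minimum $R_0<1/2$ at (\ref{ystar}). There $|\gamma|<1/2$, so the two hydrodynamic roots meet in a square-root branch point and $R=R_0$. For $c^2\geq2/27$ the pair (\ref{jx}) has $R=1/2$. Thus (\ref{neutral}) is attained for every $c$.

\paragraph{General systems.}
Take neighbouring speeds $c'<c''$. On $\mathbb C^2\oplus\mathbb C^2$ let
\[
C=\begin{pmatrix}c''&0\\0&c'\end{pmatrix},\qquad
E=\begin{pmatrix}C&\sqrt{1-C^2}\\ \sqrt{1-C^2}&-C\end{pmatrix},\qquad\sigma=0\oplus K^{-1}.
\]
Any further speeds are added as decoupled, undamped densities. Eliminating the conserved variables gives the dispersion relation $\det(C-v-ZK)=0$. For $K=1$ the branches have the form (\ref{jx}), with radius $1/2$. If $\Delta=\Delta(c',c'')<1/2$, choose instead
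\[
K=i\begin{pmatrix}1-\epsilon&\sqrt{2\epsilon-\epsilon^2}\\ \sqrt{2\epsilon-\epsilon^2}&\epsilon-1\end{pmatrix}.
\]
Then $\|K\|=1$, $\sigma+\sigma^*=0$, and
\[
f=(\gamma-\bar cz)^2-\big[\delta z-i(z^2-\gamma^2)\big]^2-2i\epsilon\delta z(z^2-\gamma^2).
\]
At $\epsilon=0$ the two hydrodynamic branches satisfy $v=c''-k(1-v^2)$ and $v=c'+k(1-v^2)$. They cross at $v=\bar c$, $k=\Delta$, with slopes
\[
\frac{dv}{dk}=\mp\frac{1-\bar c^2}{1\mp2\bar c\Delta}
\]
of opposite sign. At the crossing $\partial_\epsilon f=2\delta^2\Delta^2\neq0$, so case (ii) applies.

Hence (\ref{general}) is optimal for every set of speeds, even among systems that are stable in all frames. For a sound pair alone this was shown in \cite{Ser}. In particular, (\ref{weak}) cannot be raised to (\ref{iso}) under (A) alone.

\subsection{Comparison with Eckart's theory}

We return to physical units. For a hydrodynamic MIS mode write $\omega=c_jk+i\Gamma k^2+\dots$. Let $\Psi_0$ be the corresponding perfect-fluid wave. Second-order perturbation theory in (\ref{forms}) gives
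\[
\Gamma=\frac{\lambda T(\theta-c_ju)^2+(\zeta+\frac43\eta)u^2}{\Psi_0^TG\Psi_0},
\]
with $\theta$ and $u$ taken from $\Psi_0$. Sound has $\hat p=hc_ju$ and $\theta=\chi\hat p$, and the heat mode has $\hat p=u=0$. This reproduces Eckart's coefficients \cite{Wei,Zim},
\[
\Gamma_{\rm sound}=\frac{\zeta+\frac43\eta+\lambda Tc_s^2(h\chi-1)^2}{2h},\qquad
\Gamma_{\rm heat}=\frac{\lambda}{nc_p}.
\]
The transverse variables $(u_y,q_y,\pi_{xy})$ form a system of type (A), (B) with $m=1$ and $\Gamma_{\rm shear}=\eta/h$. Let $R_*$ denote the right-hand side of (\ref{main}) for the sound and heat modes. For the shear mode let $R_*=1/(2w\tau)$, as in \cite{G24}, with the transverse front speed.

The inner product of (\ref{eig}) with a normalized $\psi$ gives $v=\langle\psi,E\psi\rangle+\langle\psi,\sigma\psi\rangle/z$. Hence $\im v\,\im z\leq0$, and $c_j-v$ is a typically real function on the disc of analyticity. We use the following theorem of Rogosinski and Robertson \cite{Rog,Rob}, which has recently been applied to dispersion laws in \cite{CMM}. If $g$ is holomorphic in the unit disc, with $g(0)=0$, $g'(0)=1$ and $\im g(\xi)\im\xi\geq0$, then
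\[
g(\xi)=\int_{-1}^1\frac{\xi\,d\mu(s)}{1-2s\xi+\xi^2}
\]
for a probability measure $\mu$. For our modes this gives
\[
\omega=c_jk+i\Gamma k^2\int_{-1}^1\frac{d\mu(s)}{1-r^2+2isr},\qquad r=\frac{k}{R_*},\quad|r|<1 .
\]
Taking imaginary and real parts, we find for real $k$ with $0<|k|<R_*$
\begin{equation}
\frac{1-r^2}{(1+r^2)^2}\leq\frac{\im\omega}{\Gamma k^2}\leq\frac1{1-r^2},\qquad
|\re\omega-c_jk|\leq\frac{2|r|}{(1-r^2)^2}\,\Gamma k^2 .
\label{err}
\end{equation}
The five second-order coefficients enter only through $w$ and $\tau$. For $|k|\leq R_*/4$, for instance, each MIS damping rate lies between $0.83$ and $1.07$ times Eckart's value.

All other modes remain strongly damped in this range. Since $\sigma$ is self-adjoint, they lie within $w|k|$ of its nonzero spectrum in the $\gamma$ plane, and so $\im\omega\geq1/\tau-w|k|>1/(2\tau)$.

\section{Conclusion}

Equations (\ref{iso}) and (\ref{err}) turn the agreement of the MIS and Eckart modes at order $k^2$ into a statement on a finite interval of wave numbers, with explicit errors. The interval depends only on the sound speed, the front speed and the longest relaxation time. The fluids (\ref{poly}) show that the guaranteed convergence radius cannot be enlarged. For $c_s\geq w/2$ the worst case is a collision with a relaxing mode, and for $c_s<w/2$ it is a collision of sound with the heat mode. Equations (\ref{neutral}) and (\ref{general}) give the corresponding optimal radii for neutral fluids and for systems without symmetry.

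These are worst-case bounds for individual dispersion relations in linear theory. A particular fluid may have a larger radius, and the constitutive relations can converge beyond a collision of hydrodynamic modes \cite{G26b}.

\begin{thebibliography}{99}
\bibitem{Eck} C. Eckart, Phys. Rev. \textbf{58}, 919 (1940).
\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Fluid Mechanics} (Pergamon, 1959).
\bibitem{Mu} I. M\"uller, Z. Phys. \textbf{198}, 329 (1967).
\bibitem{IS} W. Israel and J. M. Stewart, Ann. Phys. \textbf{118}, 341 (1979).
\bibitem{HL} W. A. Hiscock and L. Lindblom, Ann. Phys. \textbf{151}, 466 (1983); Phys. Rev. D \textbf{31}, 725 (1985); Phys. Rev. D \textbf{35}, 3723 (1987).
\bibitem{Zim} W. Zimdahl, \emph{On the mode structure of imperfect fluids}, arXiv preprint (October 2021).
\bibitem{Wei} S. Weinberg, Astrophys. J. \textbf{168}, 175 (1971).
\bibitem{GKST} S. Grozdanov, P. K. Kovtun, A. O. Starinets and P. Tadi\'c, Phys. Rev. Lett. \textbf{122}, 251601 (2019).
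\bibitem{HSSW} M. P. Heller, A. Serantes, M. Spali\'nski and B. Withers, Nature Phys. \textbf{20}, 1948 (2024).
\bibitem{G24} L. Gavassino, \emph{Convergence of the hydrodynamic gradient expansion in relativistic kinetic theory}, arXiv:2408.14316.
\bibitem{G26a} L. Gavassino, \emph{The Lorentzian geometry of relaxation}, arXiv:2607.10148.
\bibitem{G26b} L. Gavassino, \emph{The causal diamond of relativistic hydrodynamics}, arXiv:2610.02416.
\bibitem{Ser} A. Serantes, \emph{Rigorous bounds on transport for hydrodynamic models}, arXiv:2612.02945.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976).
\bibitem{Hal} P. R. Halmos, Summa Brasil. Math. \textbf{2}, 125 (1950).
\bibitem{Rog} W. Rogosinski, Math. Z. \textbf{35}, 93 (1932).
\bibitem{Rob} M. S. Robertson, Bull. Amer. Math. Soc. \textbf{41}, 565 (1935).
\bibitem{CMM} P. Creminelli, M. Mancini and W. P. McBlain, \emph{Microcausality bounds on dispersion laws}, arXiv:2611.17407.
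\end{thebibliography}

\end{document}
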